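\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{conj}[thrm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Eff}{\overline{Eff}}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mc}{mc}
\DeclareMathOperator{\wmc}{wmc}
\DeclareMathOperator{\mob}{mob}
\DeclareMathOperator{\wmob}{wmob}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Chow}{Chow}
\newcommand{\hvol}{\widehat{\vol}}
\newcommand{\PP}{\mathbb{P}}

\title{Volume and mobility of curves via linear sections}
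\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lehmann and Xiao which compares the volume of a curve class with its mobility and its weighted mobility. The main tools are Kleiman's duality and the compactness of Chow varieties. The birational geometry in the original argument is replaced by a degeneration of the variety to a union of linear spaces. This also strengthens the theorem: the conjectural equality of volume and mobility holds on all smooth projective $n$-folds as soon as it holds for a line in $\PP^n$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a smooth complex projective variety of dimension $n \geq 2$, and $q = n/(n-1)$. The volume of an ample divisor $A$ on $X$ can be read in two ways: it is the intersection number $A^n$, and it governs the number of general points through which a member of $|mA|$ can be made to pass. For curve classes these two readings lead to different definitions. The intersection-theoretic one is due to Xiao.

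\begin{defn}(see \cite[Definition 1.1]{xiao17})
The volume of a pseudo-effective curve class $\alpha$ is
\begin{equation*}
\hvol(\alpha) = \inf_{A \textrm{ big and nef}} \left( \frac{A \cdot \alpha}{(A^n)^{1/n}} \right)^{q}.
\end{equation*}
\end{defn}

The enumerative one, developed by Lehmann, comes in two versions.

\begin{defn}(see \cite[Section 1]{lehmann16})
Let $\alpha$ be an integral curve class. Its mobility count $\mc(\alpha)$ is the largest $b$ such that $b$ general points of $X$ lie on an effective cycle of class $\alpha$. Its weighted mobility count $\wmc(\alpha)$ is the largest $b$ for which there is an integer $\mu \geq 1$ with the following property: for any $b$ points of $X$, some effective cycle of class $\mu\alpha$ has multiplicity at least $\mu$ at each of them. (A count is $0$ if no positive $b$ qualifies.) The mobility and the weighted mobility are
\begin{equation*}
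\mob(\alpha) = \limsup_{m \to \infty} \frac{\mc(m\alpha)}{m^{q}/n!}, \qquad
\wmob(\alpha) = \limsup_{m \to \infty} \frac{\wmc(m\alpha)}{m^{q}}.
\end{equation*}
\end{defn}

By \cite[Theorem 1.2 and Section 8]{lehmann16}, each of these two functions has a unique extension to $N_1(X)$ which is continuous and homogeneous of weight $q$. This is how they are defined on real classes.

Our purpose is to give a simple proof of the main theorem of Lehmann and Xiao in \cite{lx19}.

\begin{thrm}[{\cite[Theorem 1.3]{lx19}}] \label{thm main}
For every $\alpha \in \Eff_1(X)$:
\begin{enumerate}
\item $\hvol(\alpha) = \wmob(\alpha)$.
\item $\hvol(\alpha) \leq \mob(\alpha) \leq n!\, \hvol(\alpha)$.
\item If Conjecture \ref{conj ci} holds, then $\mob(\alpha) = \hvol(\alpha)$.
\end{enumerate}
\end{thrm}

The hypothesis in the last part is a special case of a question from \cite{lehmann16}.

\begin{conj}[{\cite[Conjecture 1.4]{lx19}}] \label{conj ci}
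Every ample divisor $A$ on a smooth projective $n$-fold satisfies $\mob(A^{n-1}) = A^n$.
\end{conj}

We deduce part (3) from an unconditional inequality, which to our knowledge is new. Write $\ell$ for the class of a line in $\PP^n$.

\begin{thrm} \label{thm reduction}
For every $\alpha \in \Eff_1(X)$ we have
\begin{equation*}
\mob(\alpha) \leq \mob(\ell) \, \hvol(\alpha).
\end{equation*}
\end{thrm}

So only one case of the conjecture is needed, namely $\mob(\ell) = 1$. In fact this case implies all the others (Corollary \ref{cor equivalence}).

\begin{exmple}
Perrin's conjecture \cite{perrin87} on space curves through general points predicts that $\mob(\ell) = 1$ on $\PP^3$. By Theorems \ref{thm main} and \ref{thm reduction}, it would determine the mobility of every curve class on every smooth projective threefold.
\end{exmple}

\subsection{Comparison with earlier work}

A first comparison of $\hvol$ and $\mob$ was obtained in \cite{xiao17}. In \cite{lx19}, the lower bounds for $\mob$ and $\wmob$ come from the Zariski decomposition for curves \cite{lx16}, together with the results of \cite{lehmann16} on complete intersection classes. For the upper bounds in (1) and (2), a family of curves is split into irreducible families, and each is intersected with a divisor that is very singular at general points. Most of the work goes into (3). That part uses the Zariski decomposition for mobility of Fulger and Lehmann \cite{fl17}, refined Fujita approximations, a Diskant inequality for movable divisors, and a structure theorem for the movable cone of curves which builds on \cite{bdpp13} and \cite{bfj09}.

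The present proof cites none of these results. It consists of four direct estimates, of which the third replaces the whole argument for (3).

\begin{itemize}
\item \emph{Upper bound for $\wmob$.} We put the points at a zero-dimensional linear section of $X$ and apply B\'ezout's theorem. This choice of points is a standard device in the study of multipoint Seshadri constants, whose link with $\wmob$ is explained in \cite[Section 8]{lehmann16}.

\item \emph{Lower bound for $\wmob$.} We blow up the points and combine Kleiman's duality with H\"older's inequality. The corresponding computation on the blow-up of one point is due to McCleerey and Xiao \cite[Theorem A]{mx20}.

\item \emph{Upper bound for $\mob$.} We magnify $X$ around a linear section consisting of $d = \deg X$ points. In the limit $X$ becomes a union of $d$ copies of $\PP^n$, and we share the points equally among them. The degeneration is a classical relative of the deformation to the normal cone \cite[Chapter 5]{fulton84}. The idea of comparing $X$ with projective space by letting points collide in clusters is known from work on Seshadri constants by Biran \cite{biran99}, Ro\'e \cite{roe04}, and Ro\'e and Ross \cite{rr09}.

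\item \emph{Lower bound for $\mob$.} Here we follow \cite{lx19}, and reprove the two inputs in a few lines each. They are the point count for complete intersections from \cite{lehmann16}, and the variational argument which gives the existence of the decomposition in \cite{lx16}.
\end{itemize}

\subsection{Outline of paper}

Section \ref{section prelim} collects standard facts about cones and Chow varieties. Section \ref{section weighted} computes the weighted mobility, and Section \ref{section degeneration} carries out the degeneration. Section \ref{section comparison} bounds the mobility from below and assembles the proofs of the two theorems.

\section{Preliminaries} \label{section prelim}

\subsection{Positivity cones}

We use the following notation:
\begin{itemize}
\item $N^1(X)$, $N_1(X)$: real divisor and curve classes modulo numerical equivalence;
\item $\Nef^1(X) \subset N^1(X)$: the nef cone;
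\item $\Eff_1(X) \subset N_1(X)$: the closed cone spanned by classes of curves.
\end{itemize}
A cycle always means a $1$-cycle with integer coefficients. A curve class is big if it lies in the interior of $\Eff_1(X)$.

By Kleiman's theorems \cite[Section 1.4]{lazarsfeld04}, the cone $\Nef^1(X)$ dual to $\Eff_1(X)$ is the closure of the ample cone, and intersection numbers of nef classes are non-negative. By duality, a curve class is big exactly when it is positive on every non-zero nef class. A big class is a non-negative combination of finitely many classes of curves. If the class is rational then the coefficients can be chosen rational, so some positive multiple is the class of an effective cycle.

The ratio in the definition of $\hvol$ is continuous in $A$ and unchanged by rescaling $A$. Hence
\begin{equation} \label{eq vol}
\hvol(\alpha) = \inf_{A \textrm{ very ample}} A^n \left( \frac{A \cdot \alpha}{A^n} \right)^{q}.
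\end{equation}
Clearly $\hvol$ is homogeneous of weight $q$. The next property is known from \cite{xiao17} and \cite{lx16}.

\begin{lem} \label{lem continuity}
The function $\hvol$ is continuous on $\Eff_1(X)$.
\end{lem}

\begin{proof}
As an infimum of non-negative linear functions, $\hvol{}^{1/q}$ is non-negative, concave and upper semicontinuous. It is therefore continuous at interior points and at its zeros. It remains to show that it vanishes at each boundary point $\alpha$.

Choose a nef class $N \neq 0$ with $N \cdot \alpha = 0$, and a curve $C$ with $N \cdot C > 0$. If $H$ is sufficiently ample, then $C$ is a component of a complete intersection of $n-1$ members of $|H|$, so $N \cdot H^{n-1} > 0$. For $t > 0$ the ample class $A = N + tH$ satisfies $A \cdot \alpha = tH \cdot \alpha$ and $A^n \geq t^{n-1} N \cdot H^{n-1}$. Thus $A \cdot \alpha/(A^n)^{1/n} = O(t^{1/n})$ as $t \to 0$.
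\end{proof}

\subsection{Chow varieties}

We recall the classical description of effective cycles $Z$ of degree $e$ in $\PP^r$; see \cite[Chapters 3 and 4]{gkz94} and \cite[Section I.3]{kollar96}. The Chow form $F_Z(h,h')$ is a polynomial of bidegree $(e,e)$ in two linear forms, defined up to a scalar. If $h$ vanishes on a component of $Z$, then $F_Z(h,\cdot) = 0$. Otherwise
\begin{equation} \label{eq chow}
F_Z(h,h') = c \prod_{x} h'(x)^{i_x(h,Z)},
\end{equation}
where $c \neq 0$ is independent of $h'$, and $i_x(h,Z)$ is the local intersection number of $Z$ with the hyperplane $h = 0$. The multiplicity $\mult_x Z$ is the minimum of $i_x(h,Z)$ over such $h$ with $h(x) = 0$.

The Chow forms make up a projective algebraic set $\Chow_e(\PP^r)$. If $X \subset \PP^r$, the cycles supported on $X$ form a closed subset, on each connected component of which the class in $N_1(X)$ is constant. We need two standard properties of limits of cycles.

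\begin{lem} \label{lem chow}
\begin{enumerate}
\item For each $\mu \geq 1$, the pairs $(Z,x)$ with $\mult_x Z \geq \mu$ form a Zariski closed subset of $\Chow_e(\PP^r) \times \PP^r$.
\item If $Z_j \to Z$ in the classical topology and $x \in Z$, then along a subsequence there are points $z_j \in Z_j$ converging to $x$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\mult_x Z < \mu$ exactly when there is an $h$ with $h(x) = 0$ such that $h'(x)^{\mu}$ does not divide $F_Z(h,h')$ as a polynomial in $h'$. This non-divisibility is an open condition on the triples $(Z,x,[h])$ with $h(x) = 0$. These triples form a projective bundle over $\Chow_e(\PP^r) \times \PP^r$, and the bundle projection is open.

(2) Choose $h$ vanishing at $x$ but on no component of $Z$. After rescaling, $F_{Z_j}(h,\cdot) \to F_Z(h,\cdot) \neq 0$. Pass to a subsequence along which the $e$ points cut on $Z_j$ by $h$ converge. By \eqref{eq chow} and unique factorization, $x$ is one of their limits.
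\end{proof}

For an integral class $\alpha$ and positive integers $b$ and $\mu$, let $T^b_{\mu}(\alpha) \subset X^b$ be the set of tuples $(x_1,\ldots,x_b)$ such that some effective cycle of class $\mu\alpha$ has multiplicity at least $\mu$ at every $x_i$.

\begin{cor} \label{cor closed}
The set $T^b_{\mu}(\alpha)$ is Zariski closed. In particular, if $1 \leq b \leq \mc(\alpha)$, then \emph{every} $b$-tuple of points lies on an effective cycle of class $\alpha$. Thus $\mc(\alpha) \leq \wmc(\alpha)$.
\end{cor}

\begin{proof}
The effective cycles of class $\mu\alpha$ form a projective algebraic set $W$. By Lemma \ref{lem chow}.(1), $T^b_{\mu}(\alpha)$ is the projection of a closed subset of $W \times X^b$. The other statements follow by taking $\mu = 1$.
\end{proof}

\section{Volume and weighted point counts} \label{section weighted}

In this section we bound $\wmc$ from both sides. For the upper bound, one well-chosen configuration of points is enough.

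\begin{prop} \label{prop wupper}
Let $\alpha$ be a big integral curve class. If $H$ is very ample and $H \cdot \alpha < H^n$, then $\wmc(\alpha) < H^n$. Consequently $\wmob(\alpha) \leq \hvol(\alpha)$.
\end{prop}

\begin{proof}
Embed $X$ by $|H|$, and take a linear space $\Lambda$ of codimension $n$ which meets $X$ in $H^n$ distinct points. Suppose that $\wmc(\alpha) \geq H^n$. Then for some $\mu$ there is an effective cycle $Z$ of class $\mu\alpha$ with multiplicity at least $\mu$ at all these points. Since $X \cap \Lambda$ is finite, a general hyperplane through $\Lambda$ contains no component of $Z$. Intersecting it with $Z$ gives $\mu H \cdot \alpha \geq \mu H^n$, a contradiction.

Now fix a very ample $A$, and let $k_m$ be the least integer greater than $(mA \cdot \alpha/A^n)^{1/(n-1)}$. The first statement, applied to $m\alpha$ and $H = k_mA$, gives $\wmc(m\alpha) < k_m^n A^n$. Dividing by $m^q$ and letting $m \to \infty$, we get $\wmob(\alpha) \leq A^n (A \cdot \alpha/A^n)^q$. We conclude by \eqref{eq vol}.
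\end{proof}

For the lower bound, duality produces the required curves directly from the definition of $\hvol$.

\begin{prop} \label{prop wlower}
Let $\alpha$ be a big integral curve class. Then $\wmc(\alpha) \geq \hvol(\alpha) - 1$. Consequently $\wmob(\alpha) \geq \hvol(\alpha)$.
\end{prop}

\begin{proof}
We must show that $\wmc(\alpha) \geq b$ for each positive integer $b < \hvol(\alpha)$. Let $\sigma: Y \to X$ be the blow-up of any $b$ distinct points $x_1,\ldots,x_b$, with exceptional divisors $E_i$. Since $N^1(Y) = \sigma^*N^1(X) \oplus \bigoplus_i \mathbb{R}E_i$, there is a rational class $\beta \in N_1(Y)$ with
\begin{equation*}
\sigma_*\beta = \alpha \qquad \textrm{and} \qquad E_i \cdot \beta = 1 \textrm{ for all } i.
\end{equation*}

We claim that $\beta$ is big. Let $D = \sigma^*N - \sum t_iE_i$ be a non-zero nef class. Intersecting with a line in $E_i$ shows that $t_i \geq 0$. Intersecting with the strict transform of a curve $C \subset X$ then gives $N \cdot C \geq \sum t_i \mult_{x_i} C \geq 0$, so $N$ is nef. If all the $t_i$ vanish, then $N \neq 0$, and $D \cdot \beta = N \cdot \alpha > 0$ because $\alpha$ is big. Otherwise $D^n \geq 0$ gives $N^n \geq \sum t_i^n > 0$, and by H\"older's inequality
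\begin{equation*}
\sum t_i \leq b^{1/q} (N^n)^{1/n} < \hvol(\alpha)^{1/q} (N^n)^{1/n} \leq N \cdot \alpha.
\end{equation*}
So again $D \cdot \beta = N \cdot \alpha - \sum t_i > 0$, which proves the claim.

Therefore some positive multiple $\mu\beta$ is the class of an effective cycle. Write this cycle as $Z' + Z''$, where $Z''$ collects the components contained in $\bigcup E_i$. Then $Z = \sigma_*Z'$ has class $\mu\alpha$ and strict transform $Z'$. As $-E_i|_{E_i}$ is ample and the $E_i$ are disjoint,
\begin{equation*}
\mult_{x_i} Z = E_i \cdot Z' = \mu - E_i \cdot Z'' \geq \mu.
\end{equation*}

We have shown that the closed sets $T^b_{\mu}(\alpha)$, $\mu \geq 1$, cover the complement of the diagonals in $X^b$. An irreducible complex variety is not a countable union of proper closed subsets. So $T^b_{\mu}(\alpha) = X^b$ for a single $\mu$, and $\wmc(\alpha) \geq b$.

Applying the result to $m\alpha$ gives $\wmc(m\alpha) \geq m^q\, \hvol(\alpha) - 1$, and the last statement follows.
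\end{proof}

\section{Comparing a variety with projective space} \label{section degeneration}

The following proposition is the main step. It says that if curves of degree $e$ pass through $ds$ general points on an $n$-fold of degree $d$, then curves of degree at most $e/d$ pass through $s$ general points of $\PP^n$. The mobility counts below, and $\mob(\ell)$, are finite by Corollary \ref{cor closed} and Proposition \ref{prop wupper}.

\begin{prop} \label{prop degeneration}
Let $\alpha$ be a big integral curve class and let $A$ be very ample. Set $d = A^n$ and $e = A \cdot \alpha$. Then
\begin{equation} \label{eq degeneration}
\mc(\alpha) < d \big( \mc( \lfloor e/d \rfloor \ell ) + 1 \big).
\end{equation}
Consequently $\mob(\alpha) \leq \mob(\ell)\, \hvol(\alpha)$.
\end{prop}

\begin{proof}
We first describe the degeneration. Embed $X$ in $\PP^r$ by $|A|$. Choose homogeneous coordinates $[u:v]$, with $u \in \mathbb{C}^n$ and $v \in \mathbb{C}^{r+1-n}$, such that the linear space $\{u = 0\}$ meets $X$ transversally in $d$ points $[0:v_1],\ldots,[0:v_d]$. Put
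\begin{equation*}
P_i = \{ [u:v] \mid v \in \mathbb{C}v_i \} \cong \PP^n, \qquad V = \{v = 0\}.
\end{equation*}
Then $V$ is a hyperplane in each $P_i$, and $P_i \cap P_k = V$ for $i \neq k$. For $j = 1,2,\ldots$ let $g_j$ be the automorphism $[u:v] \mapsto [ju:v]$ of $\PP^r$. The varieties $g_j(X)$ tend to $\bigcup P_i$ in the following sense.

\begin{itemize}
\item[(a)] \emph{Every point of $P_i \setminus V$ is the limit of a sequence $y_j \in g_j(X)$.} By transversality and the inverse function theorem, $X$ is parametrized near $[0:v_i]$ by $u \mapsto [u:\phi_i(u)]$, where $\phi_i$ is holomorphic and $\phi_i(0) = v_i$. Any point of $P_i \setminus V$ has the form $[u:v_i]$, and it is the limit of
\begin{equation*}
g_j\big([u/j : \phi_i(u/j)]\big) = [u : \phi_i(u/j)].
\end{equation*}

\item[(b)] \emph{If points $y_j \in g_j(X)$ converge along a subsequence to $[u:v]$, then $[u:v] \in \bigcup P_i$.} This is clear if $v = 0$. If $v \neq 0$, the points $g_j^{-1}(y_j) \in X$ converge to $[0:v]$, which must therefore be one of the $[0:v_i]$.
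\end{itemize}

Next we choose the points. Let $s = \mc(\lfloor e/d \rfloor \ell) + 1$, and for each $i$ take a set $S_i \subset P_i \setminus V$ of $s$ general points. No effective cycle on $P_i$ of degree $\lfloor e/d \rfloor$ contains $S_i$. Since we may add lines to a cycle, the same holds in smaller degrees. So every effective cycle on $P_i$ containing $S_i$ has degree greater than $e/d$.

Suppose that $\mc(\alpha) \geq ds$. By (a), there are $ds$-tuples of points of $g_j(X)$ converging to the $ds$ points of $\bigcup S_i$. By Corollary \ref{cor closed}, the $j$th tuple lies on $g_j(Z_j)$ for some effective cycle $Z_j$ on $X$ of class $\alpha$. All the cycles $g_j(Z_j)$ have degree $e$, so a subsequence converges to some $Z \in \Chow_e(\PP^r)$. By Lemma \ref{lem chow}.(1), $Z$ contains $\bigcup S_i$. By Lemma \ref{lem chow}.(2) and (b), $Z$ is supported on $\bigcup P_i$.

Each component of $Z$ thus lies in one of the $P_k$. Since $S_i$ is disjoint from $P_k$ for $k \neq i$, a component which meets $S_i$ lies in $P_i$ and meets no other $S_k$. The components meeting $S_i$ together contain $S_i$, so their total degree exceeds $e/d$. Summing over $i$ gives $\deg Z > e$. This contradiction proves \eqref{eq degeneration}.

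Finally, apply \eqref{eq degeneration} to $m\alpha$:
\begin{equation*}
\mob(\alpha) \leq d \limsup_{m \to \infty} \frac{\mc(\lfloor me/d \rfloor \ell) + 1}{m^q/n!} \leq d \left( \frac{e}{d} \right)^{q} \mob(\ell).
\end{equation*}
By \eqref{eq vol}, the infimum of the right side over $A$ is $\mob(\ell)\, \hvol(\alpha)$.
\end{proof}

\section{Comparison of volume and mobility} \label{section comparison}

One estimate remains, the lower bound for $\mob$. We begin with complete intersection classes.

\begin{lem} \label{lem ci}
If $H$ is very ample, then $\mc(H^{n-1}) \geq h^0(X,H) - n + 1$.
\end{lem}

\begin{proof}
Embed $X$ by $|H|$ and set $b = h^0(X,H) - n + 1$, so that linear spaces of codimension $n-1$ have dimension $b-1$. A general hyperplane section of an irreducible non-degenerate variety of dimension at least $2$ is irreducible and spans the hyperplane \cite[Proposition 18.10]{harris92}. Hence a general linear space of codimension $n-1$ meets $X$ in a curve which spans it. In particular, there are $b$ linearly independent points of $X$ whose span meets $X$ in dimension one. By semicontinuity of fiber dimension, a general $b$-tuple has the same property. Its span cuts out an effective cycle of class $H^{n-1}$ through the $b$ points.
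\end{proof}

\begin{prop} \label{prop mlower}
Let $\alpha$ be a big integral curve class. Then $\mob(\alpha) \geq \hvol(\alpha)$.
\end{prop}

\begin{proof}
Since $\alpha$ is big, the nef classes $N$ with $N \cdot \alpha = 1$ form a compact set. So the scale-invariant function $N \mapsto N^n/(N \cdot \alpha)^n$ attains a positive maximum on $\Nef^1(X) \setminus \{0\}$, say at $B$. Rescale $B$ so that $B \cdot \alpha = B^n$. Then $\hvol(\alpha) = B^n$ by the definition of $\hvol$. For every nef $N$, maximality gives
\begin{equation*}
0 \geq \left. \frac{d}{dt} \right|_{t = 0^+} \log \frac{(B+tN)^n}{((B+tN) \cdot \alpha)^n} = \frac{n}{B^n} \, N \cdot (B^{n-1} - \alpha).
\end{equation*}
Thus $\alpha - B^{n-1}$ is pseudo-effective. For $0 < \lambda < 1$ it follows that
\begin{equation*}
\alpha - (\lambda B)^{n-1} = (1 - \lambda^{n-1})\alpha + \lambda^{n-1}(\alpha - B^{n-1})
\end{equation*}
is big. Given $\epsilon > 0$, take $\lambda$ close to $1$ and then an ample $\mathbb{Q}$-divisor $A$ close to $\lambda B$, so that $\alpha - A^{n-1}$ is big and $A^n > \hvol(\alpha) - \epsilon$.

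For sufficiently divisible $k$, the divisor $kA$ is very ample and $k^{n-1}\alpha - (kA)^{n-1}$ is the class of an effective cycle. By Lemma \ref{lem ci} and asymptotic Riemann--Roch,
\begin{equation} \label{eq ci}
\mc(k^{n-1}\alpha) \geq \mc\big((kA)^{n-1}\big) \geq \frac{k^nA^n}{n!} + O(k^{n-1}).
\end{equation}
As $(k^{n-1})^q = k^n$, we get $\mob(\alpha) \geq A^n > \hvol(\alpha) - \epsilon$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm main} and \ref{thm reduction}]
The functions $\hvol$, $\mob$ and $\wmob$ are homogeneous of weight $q$ and continuous on $\Eff_1(X)$; for $\hvol$ this is Lemma \ref{lem continuity}. Big rational classes are dense in this cone, so we may assume that $\alpha$ is big and integral. Theorem \ref{thm reduction} is then Proposition \ref{prop degeneration}. We turn to the three parts of Theorem \ref{thm main}.

(1) Combine Propositions \ref{prop wupper} and \ref{prop wlower}.

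(2) The first inequality is Proposition \ref{prop mlower}. Since $\mc \leq \wmc$ by Corollary \ref{cor closed}, we have $\mob(\alpha) \leq n! \wmob(\alpha)$, and (1) gives the second.

(3) For a hyperplane in $\PP^n$, Conjecture \ref{conj ci} says that $\mob(\ell) = 1$. Theorem \ref{thm reduction} then gives $\mob(\alpha) \leq \hvol(\alpha)$, and (2) gives the reverse inequality.
\end{proof}

\begin{rmk}
The extension of $\mob$ and $\wmob$ to $N_1(X)$ is the only result of \cite{lehmann16} that we have used, and it is needed even to state the theorems for real classes. The proof for big integral classes does not depend on it.
\end{rmk}

We do not determine the number $\mob(\ell) \in [1,n!]$, but Conjecture \ref{conj ci} now depends on this number alone.

\begin{cor} \label{cor equivalence}
For each $n \geq 2$ the following are equivalent:
\begin{enumerate}
\item $\mob(\ell) = 1$ on $\PP^n$.
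\item Conjecture \ref{conj ci} holds in dimension $n$.
\item $\mob = \hvol$ on $\Eff_1(X)$ for every smooth projective $n$-fold $X$.
\end{enumerate}
\end{cor}

\begin{proof}
Statement (1) is a special case of both (2) and (3), and we have just seen that it implies (3). Let $A$ be an ample divisor. The second inequality in \eqref{eq ci} gives $\mob(A^{n-1}) \geq A^n$, and testing against $A$ gives $\hvol(A^{n-1}) \leq A^n$. By Theorem \ref{thm reduction},
\begin{equation*}
A^n \leq \mob(A^{n-1}) \leq \mob(\ell)\, A^n,
\end{equation*}
so (1) implies (2).
\end{proof}

\begin{thebibliography}{BDPP13}

\bibitem[Bir99]{biran99}
P.~Biran, \emph{Constructing new ample divisors out of old ones}, Duke Math. J. \textbf{98} (1999), 113--135.

\bibitem[BDPP13]{bdpp13}
S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un, and T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

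\bibitem[BFJ09]{bfj09}
S.~Boucksom, C.~Favre, and M.~Jonsson, \emph{Differentiability of volumes of divisors and a problem of Teissier}, J. Algebraic Geom. \textbf{18} (2009), 279--308.

\bibitem[FL17]{fl17}
M.~Fulger and B.~Lehmann, \emph{Zariski decompositions of numerical cycle classes}, J. Algebraic Geom. \textbf{26} (2017), 43--106.

\bibitem[Ful84]{fulton84}
W.~Fulton, \emph{Intersection theory}, Springer, 1984.

\bibitem[GKZ94]{gkz94}
I.~M.~Gelfand, M.~M.~Kapranov, and A.~V.~Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem[Har92]{harris92}
J.~Harris, \emph{Algebraic geometry: a first course}, Springer, 1992.

\bibitem[Kol96]{kollar96}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Laz04]{lazarsfeld04}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Leh16]{lehmann16}
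B.~Lehmann, \emph{Volume-type functions for numerical cycle classes}, Duke Math. J. \textbf{165} (2016), 3147--3187. Numbering follows arXiv:1601.03276.

\bibitem[LX16]{lx16}
B.~Lehmann and J.~Xiao, \emph{Convexity and Zariski decomposition structure}, Geom. Funct. Anal. \textbf{26} (2016), 1135--1189.

\bibitem[LX19]{lx19}
B.~Lehmann and J.~Xiao, \emph{Positivity functions for curves on algebraic varieties}, Algebra Number Theory \textbf{13} (2019), 1243--1279. Our references are to the July 2016 version, arXiv:1607.05337.

\bibitem[MX20]{mx20}
N.~McCleerey and J.~Xiao, \emph{Polar transform and local positivity for curves}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{29} (2020); arXiv:1707.06349.

\bibitem[Per87]{perrin87}
D.~Perrin, \emph{Courbes passant par $m$ points g\'en\'eraux de $\PP^3$}, M\'em. Soc. Math. France (N.S.) \textbf{28--29} (1987).

\bibitem[Ro\'e04]{roe04}
J.~Ro\'e, \emph{A relation between one-point and multi-point Seshadri constants}, J. Algebra \textbf{274} (2004), 643--651.

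\bibitem[RR09]{rr09}
J.~Ro\'e and J.~Ross, \emph{An inequality between multipoint Seshadri constants}, Geom. Dedicata \textbf{140} (2009), 175--181.

\bibitem[Xia17]{xiao17}
J.~Xiao, \emph{Characterizing volume via cone duality}, Math. Ann. \textbf{369} (2017); arXiv:1502.06450.

\end{thebibliography}

\end{document}
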